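# Lifetime of dynamic heterogeneities from dielectric spectra: optimal bounds and application to aqueous solutions of diethylsulfoxide

Claude

*Autonomous unpublished manuscript*

**Abstract**

The broadened dielectric spectra of supercooled diethylsulfoxide (DESO)/water mixtures have been taken as a qualitative sign of dynamic heterogeneity. Here it is shown that such spectra also determine how long the heterogeneities must live. We treat all models in which a local relaxation rate follows a Markov process with detailed balance. The smallest possible time-averaged four-time correlation is obtained in closed form from the linear spectrum. The shortest exchange time compatible with finitely many data points is also found exactly. A Cole-Davidson spectrum permits exchange on the time scale of the relaxation itself. In contrast, a Havriliak-Negami spectrum with symmetric broadening $\alpha$, valid at angular frequency $\omega$, requires a lifetime of at least $\tan(\pi\alpha/2)/\omega$. The consequences for DESO/water mixtures are discussed.

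## 1 Introduction

Aqueous solutions of diethylsulfoxide (DESO) are good glass formers and possible cryoprotectants. Gabrielyan *et al.* [1] measured their dielectric spectra between 1 Hz and 10 MHz for molar fractions $x_{\rm DESO}=0.2$ - $0.3$. They found one relaxation process with Vogel-Fulcher-Tammann (VFT) temperature dependence and Havriliak-Negami (HN) shape [2],

$$\chi=\chi'-i\chi''=\frac{\varepsilon^*-\varepsilon_\infty}{\varepsilon_s-\varepsilon_\infty}=\left[1+(i\omega\tau)^{1-\alpha}\right]^{-\beta}. \tag{1}$$

The parameter $\beta$ stays near 0.7 - 0.8. The parameter $\alpha$ almost vanishes at high temperatures, which is the Cole-Davidson (CD) case, and grows on cooling, most strongly at low DESO content. The broadening was attributed to dynamic heterogeneities, whose strength and lifetime were not determined. Its concentration dependence was considered unexpected.

The lifetime of heterogeneities is a long-standing question in glass physics [3-5]. It is usually approached by multi-time or nonlinear experiments. Multidimensional NMR found exchange about as fast as the relaxation itself [6], while single-molecule and field-step experiments point to slower exchange [7, 8]. Linear spectra are used to bound the size of correlated regions [9], and they can be fitted by specific exchange models [10, 11].

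Two earlier results are closest to ours. Heuer and coworkers [6, 12] condensed the four-time correlation into one rate-memory parameter. It is minimal when each relaxation event erases the memory of the rate, and this idea underlies the extremal model used below. Aldous and Brown [13] proved that hitting times of rapidly relaxing reversible Markov chains are nearly exponential, so that nonexponential decay requires slow exchange.

In the present work we determine exactly how little rate memory a given spectrum allows, for complete spectra and for finitely many frequencies. To our knowledge, these optimal bounds have not been given before. The work is theoretical, and all experimental input is taken from ref. [1].

## 2 Model Details

We adopt the heterogeneity scenario invoked in ref. [1] and allow for arbitrary exchange. The polarization is a sum of independent contributions from molecules or regions. Each relaxes at a rate $k(\xi)\ge0$ that depends on its environment $\xi$. The environment follows a stationary Markov process with detailed balance and any number of states.

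Let $(f,g)$ be the equilibrium average of $\bar fg$, and let $-\Lambda$ be the generator of the environment. Then $\Lambda$ is self-adjoint and non-negative, with $\Lambda1=0$. The relaxation function is [10, 14]

$$\phi(t)={\rm E}\exp\Big[-\int_0^tk(\xi_{t'})\,dt'\Big]=(1,e^{-Ht}1),\qquad H=\Lambda+k, \tag{2}$$

where unbounded operators are added as quadratic forms. We assume $\phi(\infty)=0$. Since $k\ge 0$,

$$(f,\Lambda f)\le(f,Hf). \tag{3}$$

By the spectral theorem, $\phi(t)=\langle e^{-\lambda t}\rangle$. The brackets denote an average over a distribution $G$ of rates $\lambda>0$. This is the distribution seen by spectroscopy, and in general it differs from that of $k$. We identify a function $f(\lambda)$ with the function $f(H)1$ of the environment, so that $(f,g)=\langle\bar fg\rangle$ and $(f,Hf)=\langle\lambda|f|^2\rangle$.

With $z_s=\lambda/(\lambda+s)$, the susceptibility is $\chi(s)=\langle z_s\rangle$. Without an argument, $\chi$ means $\chi(i\omega)$. Partial fractions give

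$$\langle z_sz_{s'}\rangle=\frac{s\chi(s)-s'\chi(s')}{s-s'},\qquad \langle\lambda(1-z_s)(1-z_{s'})\rangle=ss'\,\frac{\chi(s')-\chi(s)}{s-s'}. \tag{4}$$

As a function of $\xi$, $z_{i\omega}$ is the local susceptibility of the dipoles starting in $\xi$. For this or any other bounded filter $z(\lambda)$, we put $u=z-\langle z\rangle$ and define

$$C(t)=(u,e^{-\Lambda t}u),\qquad V=C(0),\qquad W(p)=p\int_0^\infty e^{-pt}C(t)\,dt. \tag{5}$$

The variance $V$ measures the strength of the heterogeneity. $W(p)$ is the variance left after averaging over an exponential time window of length $1/p$. For $z=e^{-\lambda t_1}$, $C(t)$ is the connected four-time correlation of two filter periods $t_1$ separated by a waiting time $t$ (cf. [6, 12]).

The lifetime is $\tau_{\rm het}=\int_0^\infty C\,dt/V$. The exchange time $\tau_{\rm ex}$ is the longest relaxation time of the environment, i.e., the smallest constant for which

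$$\|f\|^2-|(1,f)|^2\le\tau_{\rm ex}\,(f,\Lambda f)\quad\text{for all }f. \tag{6}$$

Since $C(t)\le Ve^{-t/\tau_{\rm ex}}$, one has $\tau_{\rm het}\le\tau_{\rm ex}$.

A Stieltjes function has the form $F(s)=c+\int\sigma(da)/(a+s)$, with $c\ge0$ and a non-negative measure $\sigma$ on $[0,\infty)$. We use the standard fact that, if $F\ne0$ is a Stieltjes function, so is $1/(sF)$ [15].

## 3 Results and Discussion

We first consider a completely known spectrum.

**Result 1.** *For every model, every bounded filter and every $p>0$, one has $V=\langle|z|^2\rangle-|\langle z\rangle|^2$ and*

$$W_{\min}(p)\equiv V-\langle z_p|z|^2\rangle+\frac{|\langle z_pz\rangle|^2}{\chi(p)}\;\le\;W(p)\;\le\;V. \tag{7}$$

*For every spectrum with bounded rates, each bound is attained by one model, simultaneously for all $z$ and $p$.*

The expression for $V$ follows from the definitions. For $z=e^{-\lambda t_1}$ it is the known relation $V=\phi(2t_1)-\phi(t_1)^2$ [16]. The upper bound follows from $C(t)\le V$ and is attained by static disorder, $\Lambda=0$.

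For the lower bound, completing the square gives

$$V-W(p)=\big(u,\Lambda(p+\Lambda)^{-1}u\big)=\min_v\left\{\|u-v\|^2+(v,\Lambda v)/p\right\}, \tag{8}$$

with the minimum at $(1+\Lambda/p)v=u$. Choose

$$\zeta=\langle z_pz\rangle/\chi(p),\qquad h=(1-z_p)(z-\zeta),\qquad v=h-\langle h\rangle .$$

Then $\langle h\rangle=\langle z\rangle-\zeta$ and $u-v=z_p(z-\zeta)$. From eq. (3) and $\lambda(1-z_p)=pz_p$,

$$(v,\Lambda v)/p=(h,\Lambda h)/p\le\langle z_p(1-z_p)|z-\zeta|^2\rangle .$$

Adding the two terms in eq. (8) gives $V-W\le\langle z_p|z-\zeta|^2\rangle$, which is the lower bound.

To attain it, let $G$ have bounded support and put $U(s)=\langle\lambda^2/(\lambda+s)\rangle=\langle\lambda\rangle-s\chi(s)$. The Stieltjes function $1/(sU)$ contains the term $1/(s\langle\lambda\rangle)$. Removing this term shows that

$$R(s)=\frac{\langle\lambda\rangle\chi(s)}{U(s)}=\langle\lambda\rangle^2\left[\frac1{sU(s)}-\frac1{s\langle\lambda\rangle}\right]$$

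is also a Stieltjes function. Its limits are $R(0)=1$ and $R(\infty)=\langle\lambda\rangle^2/\langle\lambda^2\rangle\equiv n_0>0$. Hence $R=n_0+\int n(da)\,a/(a+s)$, where $n$ has total weight $1-n_0$. The support of $n$ is bounded, because $R$ is analytic for large $|s|$.

Now take one mobile state with probability $n_0$ and $k=\langle\lambda\rangle/n_0$, and immobile states $a$ with probability $n(da)$ and $k=0$. State $a$ turns into the mobile state at rate $a$. The reverse rate is $a\,n(da)/n_0$, so detailed balance holds.

The local susceptibility solves $(s+H)z_s=k$. If its value in the mobile state is $q$, its value in state $a$ is $qa/(a+s)$, and its average is $Rq$. Averaging the equation gives $sRq+\langle\lambda\rangle q=\langle\lambda\rangle$. Therefore

$$Rq=\frac{\langle\lambda\rangle}{s+U(s)/\chi(s)}=\chi(s),$$

and the model has the prescribed spectrum.

Furthermore, $(k,h)=\langle\lambda h\rangle=p\langle z_p(z-\zeta)\rangle=0$. Thus $h$ vanishes in the mobile state, so $kh=0$ and eq. (3) is an equality for $h$. It also follows that $(1+\Lambda/p)v=(1+\lambda/p)h-\langle h\rangle=u$. Hence $v$ is the minimizer in eq. (8), and $W=W_{\min}$. This completes the proof.

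Empirical functions such as eq. (1) contain arbitrarily high rates. For these, the lower bound is approached by cutting off $G$ at an increasing microscopic rate, since all averages in eq. (7) then converge.

For the local susceptibility $z=z_{i\omega}$, which is used from here on, one has $|z|^2={\rm Re}\,z$. Inserting $\langle z_pz\rangle=[p\chi(p)-i\omega\chi]/(p-i\omega)$ from eq. (4) yields

$$V=\chi'-|\chi|^2,\qquad W_{\min}(p)=\frac{p^2V-p\omega\chi''+\omega^2|\chi|^2\,[1/\chi(p)-1]}{p^2+\omega^2}. \tag{9}$$

Thus the depression of the Cole-Cole arc below the Debye semicircle measures the strength of the heterogeneity, whatever the exchange. Dividing by $pV$ and letting $p\to0$ gives the optimal bound

$$\tau_{\rm het}\ge\frac{|\chi|^2\langle1/\lambda\rangle-\chi''/\omega}{\chi'-|\chi|^2}. \tag{10}$$

Experiments cover only a finite frequency window. The next result needs no extrapolation beyond the normalization of $\chi$.

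**Result 2.** *(a) The susceptibility at one frequency implies*

$$C(t)\ge Ve^{-t/\theta},\qquad \tau_{\rm ex}\ge\tau_{\rm het}\ge\theta(\omega)\equiv\frac{\chi'-|\chi|^2}{\omega\chi''}. \tag{11}$$

*(b) Let $\chi_1,\dots,\chi_N$ be the values, at distinct frequencies $\omega_j>0$, of a spectrum containing more than $N$ rates. Define the Hermitian matrices*

$$P_{jl}=\frac{\omega_j\bar\chi_j+\omega_l\chi_l}{\omega_j+\omega_l}-\bar\chi_j\chi_l,\qquad Q_{jl}=\frac{\omega_j\omega_l(\bar\chi_j-\chi_l)}{i(\omega_j+\omega_l)}. \tag{12}$$

*The infimum of $\tau_{\rm ex}$ over all models reproducing these data equals the largest root $\theta_N$ of $\det(P-\theta Q)=0$. If only one frequency is known, the bounds on $C$, $\tau_{\rm het}$ and $\tau_{\rm ex}$ in eq. (11) are optimal.*

For (a), put $f=1-z_{i\omega}$. Then $(u,\Lambda u)=(f,\Lambda f)\le\langle\lambda|f|^2\rangle=\omega\chi''$. So $C(t)/V$ is an average of exponentials whose mean rate is at most $1/\theta$. Jensen's inequality gives eq. (11).

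For (b), put $f=\sum_lc_l(1-z_{i\omega_l})$. By eq. (4), the variance of $f$ is $c^\dagger Pc$, and $(f,Hf)=c^\dagger Qc$. Both are positive for $c\ne0$, because $f$ takes any given value at no more than $N$ rates. Equations (3) and (6) give $P\le\tau_{\rm ex}Q$, i.e., $\tau_{\rm ex}\ge\theta_N$.

The converse takes two steps. The first shows that *a spectrum $1/[1+sK(s)]$ can be realized with $\tau_{\rm ex}=1/\gamma$ whenever $K$ is a Stieltjes function with measure in $[\gamma,\infty)$ and $sK\to\infty$ for $s\to\infty$.*

Indeed, $K_0(s)=K(s-\gamma)$ and $K_0+1/s$ are Stieltjes functions, and hence so is $1/(1+sK_0)$. The latter is at most 1 and vanishes at infinity. It is therefore the average of $k/(k+s)$ over a distribution of rates $k$, any missing weight being placed at $k=0$. Let the environment redraw $k$ from this distribution at rate $\gamma$, as in the strong-collision model [17]. Then $\tau_{\rm ex}=1/\gamma$ and $C=Ve^{-\gamma t}$.

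Let $\Phi$ and $\Phi_0$ be the Laplace transforms of $\phi$ with and without exchange. Solving $(s+H)f=1$ gives $\Phi(s)=[1+\gamma\Phi(s)]\Phi_0(s+\gamma)$. Since $1/\Phi_0=s+1/K_0$, we obtain $1/\Phi=s+1/K$. Hence $1-s\Phi=1/(1+sK)$, as claimed.

The second step constructs $K$ from the data by Loewner interpolation [18]. Put $s_j=i\omega_j$ and $K_j=(1/\chi_j-1)/s_j-\delta$, with a small $\delta>0$. With $d_j=s_j\chi_j$, direct substitution gives

$$A_{jl}\equiv\frac{s_lK_l-\bar s_j\bar K_j}{s_l-\bar s_j}=\frac{Q_{jl}}{\bar d_jd_l}-\delta,\qquad B_{jl}\equiv\frac{\bar K_j-K_l}{s_l-\bar s_j}=\frac{P_{jl}}{\bar d_jd_l}.$$

Both matrices are positive definite for small $\delta$. The $l$-th column of $A+s_lB$ is the vector $b$ with components $\bar K_j$. Consequently

$$K(s)=\delta+b^\dagger(A+sB)^{-1}b$$

satisfies $K(s_l)=\delta+K_l$ and reproduces all data exactly.

Simultaneous diagonalization of $A$ and $B$ gives $K=\delta+\sum_n\sigma_n/(s+\gamma_n)$. Here $\sigma_n\ge0$, and the $\gamma_n>0$ are the roots of $\det(A-\gamma B)=0$. The first step applies with $\gamma=\min\gamma_n$, which tends to $1/\theta_N$ as $\delta\to0$. For $N=1$ these models have $C\to Ve^{-t/\theta}$, which completes the proof.

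Equation (11) can be applied without any fit. In terms of the permittivity,

$$\theta=\frac{(\varepsilon_s-\varepsilon')(\varepsilon'-\varepsilon_\infty)-\varepsilon''^2}{\omega\,(\varepsilon_s-\varepsilon_\infty)\,\varepsilon''}. \tag{13}$$

This expression increases with $\varepsilon_s$ and decreases with $\varepsilon_\infty$ and $\varepsilon''$. It therefore remains a lower bound if $\varepsilon_s$ and $\varepsilon_\infty$ are replaced by $\varepsilon'$ measured at a lower and a higher frequency, respectively. It also remains one if dc conductivity is left in the loss. Neither the conductivity nor the excess wing noted in ref. [1] invalidates it, although electrode polarization must be excluded.

Exchange may itself rotate the dipole [11]. Let $c\ge0$ be the mean cosine of the rotation accompanying a jump. In $(f,Hf)$, the term $|f-f'|^2$ for that jump then becomes

$$|f|^2+|f'|^2-2c\,{\rm Re}\,\bar ff'=\tfrac{1+c}2|f-f'|^2+\tfrac{1-c}2|f+f'|^2 .$$

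Hence $\Lambda\le2H$, and the above lower bounds on times hold after division by two.

In a mixture, part of the broadening may have other origins. Water and DESO may relax differently, and the local dipole strength may fluctuate. The local response may also be intrinsically nonexponential [5, 19]. To include these effects, we replace eq. (2) by

$$\phi(t)=\sum_j{\rm E}\Big[\mu_j(\xi_0)\,\mu_j(\xi_t)\,\psi_j\Big(\int_0^tk_j(\xi_{t'})\,dt'\Big)\Big],\qquad \phi(0)=1. \tag{14}$$

Species $j$ has its own generator $-\Lambda_j$, obeying eq. (6), and a dipole amplitude $\mu_j\ge\sqrt{w_j}>0$. Its local response $\psi_j(y)=\{e^{-y/r}\}_j$ is an average, denoted by braces, over intrinsic time factors $r>0$. We assume that $\kappa_j=\{r^2\}_j/\{r\}_j^2$ is finite, as it is for CD and stretched-exponential responses.

**Result 3.** *With $M=2\max_j\kappa_j/w_j$, every model of the form (14) obeys*

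$$\tau_{\rm ex}\ge\frac{1-\chi'-M(1-\chi'+\chi'')^2}{\omega\chi''}. \tag{15}$$

For the proof, put $H=\Lambda_j+k_j/r$ and apply eqs. (3) and (6) to $f=i\omega(i\omega+H)^{-1}\mu_j$. After averaging over $r$ and summing over $j$, $\|f\|^2$ becomes $1-\chi'$ and $(f,Hf)$ becomes $\omega\chi''$. It remains to bound $|(1,f)|^2$.

Let $S=\omega(\omega+H)^{-1}$ and $g_j(r)=(\mu_j,S\mu_j)$. Since $|i\omega+\lambda|\ge(\omega+\lambda)/\sqrt2$, the Cauchy-Schwarz inequality gives

$$|(1,f)|^2\le2(1,S1)\,g_j\le2g_j^2/w_j .$$

The last step uses $1\le\mu_j/\sqrt{w_j}$ and the fact that $S$ preserves positivity.

The function $g_j$ increases with $r$, while $g_j/r=\omega(\mu_j,(r\omega+r\Lambda_j+k_j)^{-1}\mu_j)$ decreases. With $c=\{g_j\}/\{r\}$, the difference $g_j-cr$ therefore has zero mean and changes sign at most once, from positive to negative. Its product with the increasing function $g_j+cr$ thus has a non-positive mean. This gives $\{g_j^2\}\le\kappa_j\{g_j\}^2$.

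The total contribution of $|(1,f)|^2$ is consequently at most $M(\sum_j\{g_j\})^2$. Finally, $\omega/(\omega+\lambda)\le(\omega^2+\omega\lambda)/(\omega^2+\lambda^2)$ gives $\sum_j\{g_j\}\le1-\chi'+\chi''$, which proves eq. (15).

We now turn to the spectral shapes found in DESO/water.

**Result 4.** *Within the model (2), the shortest exchange time compatible with a CD spectrum ($\alpha=0$, $0<\beta<1$) is exactly $\tau$. If eq. (1) holds at a frequency $\omega$, with $0<\alpha<1$ and $0<\beta\le1$, then*

$$\tau_{\rm ex}\ge\tau_{\rm het}\ge\frac{\tan(\pi\alpha/2)}{\omega}. \tag{16}$$

*If it holds at all frequencies, $\tau_{\rm het}$ is infinite and, for $p\to0$,*

$$W(p)\ge W_{\min}(p)\simeq\beta|\chi|^2(p\tau)^{1-\alpha}. \tag{17}$$

For the CD case, eqs. (3) and (6) and the min-max principle allow at most one rate in $G$ below $1/\tau_{\rm ex}$. The CD rates fill $[1/\tau,\infty)$, so $\tau_{\rm ex}\ge\tau$. Conversely,

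$$K(s)=\frac{(1+s\tau)^\beta-1}{s}=\beta\tau\int_0^1(1+ys\tau)^{\beta-1}dy$$

is a superposition of CD functions with rates of at least $1/\tau$. The first step of the converse in Result 2 therefore realizes $\tau_{\rm ex}=\tau$.

For the HN case, note that $\omega\theta=\cot\arg(1/\chi-1)$. With $X=(i\omega\tau)^{1-\alpha}$,

$$1/\chi-1=\beta X\int_0^1(1+yX)^{\beta-1}dy .$$

The phase of the integrand lies in $(-\arg X,0]$. Hence $0<\arg(1/\chi-1)\le(1-\alpha)\pi/2$, which gives eq. (16). This phase bound is reached for $\omega\to0$, so the constant cannot be improved from single-frequency data. Equation (17) follows from eq. (9) with $1/\chi(p)-1\simeq\beta(p\tau)^{1-\alpha}$. Since $W/p$ then diverges, so does $\tau_{\rm het}$. This completes the proof.

Equation (17) means that $C(t)$ cannot decay with a power of time steeper than $t^{-(1-\alpha)}$. The constant in eq. (16) also survives the generalization (14). On the low-frequency flank, $1-\chi'\simeq\beta(\omega\tau)^{1-\alpha}\sin(\pi\alpha/2)$ and $\chi''\simeq\beta(\omega\tau)^{1-\alpha}\cos(\pi\alpha/2)$. The term containing $M$ is of second order, so eq. (15) approaches $\tan(\pi\alpha/2)/\omega$ for every finite $M$.

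The two width parameters of ref. [1] therefore have different physical meanings. Asymmetric broadening is compatible with exchange on the time scale $\tau$, whereas symmetric broadening that extends well below the peak is not. Equation (16) can be read as $\tan(\pi\alpha/2)\le\omega\tau_{\rm ex}$, however widely the local rates $k$ are distributed. Stronger compositional disorder near $x_{\rm DESO}=0.5$ thus need not produce a larger $\alpha$, which removes the apparent conflict noted in ref. [1]. The observed trends imply that, at fixed $\omega\tau$, the bound (16) on $\tau_{\rm het}/\tau$ rises on cooling and on adding water.

Table 1 gives the size of the bounds. In ref. [1], $\alpha$ is reported only graphically, so we use representative values from the plotted range. For $x_{\rm DESO}=0.2$ at 190 K, the published VFT law gives a relaxation time of 1.0 ms, and 1 Hz corresponds to $\omega\tau\approx0.01$. For $\alpha=0.2$, an HN flank extending to $\omega\tau=0.01$ requires a lifetime above $32\tau$.

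These numbers are conditional on eq. (1) describing both $\varepsilon_s-\varepsilon'$ and $\varepsilon''$ at the stated frequency, which we have not checked against the raw data. They also concern a slow minority of the dipoles, with $V\approx0.006$ in this example. Equation (13) allows the check to be made directly.

Finally, the different broadening of the three solutions is not accompanied by different fragility. With $L=\ln(100\,{\rm s}/\tau_0)$, the fragility index [20] of a VFT law is $m=L(1+L/D)/\ln10$. The prefactors $\tau_0$ and strength parameters $D$ of ref. [1] give $m=59$, 60 and 58 for $x_{\rm DESO}=0.2$, 0.25 and 0.3. The reported decrease of $D$ is compensated by the change of $\tau_0$.

## 4 Summary and Conclusions

In summary, within the heterogeneity scenario with reversible Markovian exchange, the linear dielectric spectrum fixes the strength of the heterogeneity and an optimal lower bound on its lifetime. The bounds were obtained for complete spectra and for finite data sets, together with models that attain or approach them.

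Applied to DESO/water, the change from CD to HN shape on cooling marks a change in the required lifetime from the order of $\tau$ to at least $\tan(\pi\alpha/2)/\omega$. At low frequencies, the same bound on the exchange time holds asymptotically for several species and nonexponential local responses. Conversely, an independently measured exchange time sets a frequency below which the HN form must fail. This can be tested by combining dielectric and multi-time experiments.

## References

1. L. Gabrielyan, S. Markarian, P. Lunkenheimer, A. Loidl, arXiv:1411.3109 (2014).
2. S. Havriliak, S. Negami, J. Polymer Sci. C **14**, 99 (1966).
3. H. Sillescu, J. Non-Cryst. Solids **243**, 81 (1999).
4. M.D. Ediger, Annu. Rev. Phys. Chem. **51**, 99 (2000).
5. T. Böhmer, F. Pabst, J. Gabriel, R. Zeißler, T. Blochowicz, arXiv:2412.17014 (2024).
6. A. Heuer, M. Wilhelm, H. Zimmermann, H.W. Spiess, Phys. Rev. Lett. **75**, 2851 (1995).
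7. H. Kaur, S.D. Verma, K. Paeng, L.J. Kaufman, M.A. Berg, Phys. Rev. E **98**, 040603 (2018).
8. B. Riechers, R. Richert, Phys. Chem. Chem. Phys. **21**, 32 (2019).
9. L. Berthier *et al.*, Science **310**, 1797 (2005).
10. J.E. Anderson, R. Ullman, J. Chem. Phys. **47**, 2178 (1967).
11. G. Diezemann, H. Sillescu, G. Hinze, R. Böhmer, Phys. Rev. E **57**, 4398 (1998).
12. A. Heuer, Phys. Rev. E **56**, 730 (1997).
13. D.J. Aldous, M. Brown, in *Stochastic Inequalities*, IMS Lecture Notes Vol. 22 (1992), p. 1.
14. R. Zwanzig, Acc. Chem. Res. **23**, 148 (1990).
15. R.L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012), chap. 7.
16. R. Böhmer *et al.*, J. Non-Cryst. Solids **235-237**, 1 (1998).
17. P.W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954); R. Kubo, J. Phys. Soc. Jpn. **9**, 935 (1954).
18. A.J. Mayo, A.C. Antoulas, Linear Algebra Appl. **425**, 634 (2007). For the classical interpolation theory of Stieltjes functions, see M.G. Krein, A.A. Nudelman, *The Markov Moment Problem and Extremal Problems* (AMS, Providence, 1977).
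19. R. Zeißler, N. Pfeiffer, T. Blochowicz, arXiv:2602.13858 (2026).
20. R. Böhmer, K.L. Ngai, C.A. Angell, D.J. Plazek, J. Chem. Phys. **99**, 4201 (1993).

**Table 1.** Lower bounds on $\tau_{\rm ex}/\tau$ from eq. (16), rounded down, if eq. (1) holds at the given $\omega\tau$. Values in parentheses follow from eq. (15) with $\beta=0.75$ and $M=7$. This illustrative $M$ corresponds to two species with $w_j\ge1/3$ and local CD responses of exponent 0.75 ($\kappa_j=7/6$).

| $\alpha$ | $\omega\tau=10^{-1}$ | $\omega\tau=10^{-2}$ | $\omega\tau=10^{-3}$ |
|---|---|---|---|
| 0.1 | 1.5 | 15 (5) | 158 (146) |
| 0.2 | 3.2 | 32 (12) | 324 (293) |
| 0.3 | 5.0 | 50 (11) | 509 (432) |
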